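\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\title[Abelianization of the Goldman Lie algebra]{Abelianization and homology of the Goldman Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hp}{\hat{\pi}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{abstract}
We determine which closed curves on a compact oriented surface are sums of Goldman brackets. Over the integers they are exactly the curves whose homology class is primitive modulo the boundary. If the class has divisibility $\nu>0$, the order of the curve in the abelianization is a multiple of $\nu$ and a divisor of $\nu^2$, and both bounds are attained. We also prove that the mapping class group acts trivially on the rational abelianization. As applications of the method, we decide over any coefficient ring which graded pieces of the total Lie algebra homology vanish, and we find the derived series in infinite genus.
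\end{abstract}

\maketitle

\section{Introduction and statements of the main results}\label{sec:intro}

Let $\Sigma$ be a compact connected oriented surface, possibly with boundary, and let $\hp$ be the set of free homotopy classes of oriented loops on $\Sigma$. We call its elements \emph{curves}. Goldman \cite{goldman} made the free abelian group $\Z\hp$ into a Lie algebra whose bracket governs the Poisson brackets of trace functions on character varieties. This paper is about its abelianization
\[
H_1(\Z\hp)=\Z\hp/[\Z\hp,\Z\hp]
\]
and its higher homology groups.

The Lie algebra $\Z\hp$ is graded by $H=H_1(\Sigma;\Z)$. For $X\in H$, let $\nu(X)\ge0$ generate the group $\{Y\cdot X\mid Y\in H\}$ of intersection numbers. This is the divisibility of $X$ modulo the boundary, and it is zero exactly when $X$ is a sum of boundary classes. For a curve $\gamma$ we write $\nu(\gamma)=\nu([\gamma])$.

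The problem of computing $H_1(\Z\hp)$ is discussed by Kawazumi and Kuno in \cite[Section 8]{kk}. They solve it for the \emph{homological} Goldman Lie algebra $\Z H$, the quotient that remembers only the homology class of a curve. There the answer in degree $X$ is $\Z/\nu(X)$ \cite[Lemma 8.11]{kk}. The ideals and the second homology of the rational form of this quotient were found by Toda \cite{toda1,toda2}, and Nguyen \cite{nguyen} used the quotient to construct ideals of $\Z\hp$. On the closed torus the two Lie algebras coincide, and Tabing \cite{tabing} studied the derived series in that case.

When $\pi_1\Sigma$ is non-abelian, a homology class contains infinitely many curves, and the quotient $\Z H$ gives only a necessary condition for a curve to be a sum of brackets. To our knowledge it has been open whether this condition is sufficient. Our first theorem shows that it is.

\begin{thm}\label{thm:order}
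A curve $\gamma$ lies in $[\Z\hp,\Z\hp]$ if and only if $\nu(\gamma)=1$. It lies in $[\Q\hp,\Q\hp]$ if and only if $\nu(\gamma)\ne0$. More precisely, if $\nu=\nu(\gamma)>0$, then the following hold.
\begin{enumerate}
\item[(i)] The order of $\gamma$ in $H_1(\Z\hp)$ is a multiple of $\nu$ and a divisor of $\nu^2$.
\item[(ii)] If $\Sigma$ has genus one and non-empty boundary, the order is $\nu^2$.
\end{enumerate}
\end{thm}

On the closed torus the order is $\nu$, so neither bound in (i) can be improved in general. The bounds do not depend on the length of $\gamma$ or on its self-intersections.

Over $\Q$, only the curves with $\nu=0$ remain. Let $\M(\Sigma)$ be the mapping class group fixing the boundary pointwise. Write $\Sigma_{g,1}$ for the surface of genus $g$ with one boundary component, take standard generators $a_i,b_i$ of its fundamental group, and put $c_h=[a_1,b_1]\cdots[a_h,b_h]$.

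\begin{thm}\label{thm:rational}
\begin{enumerate}
\item[(i)] For every $\Sigma$, the group $\M(\Sigma)$ acts trivially on $H_1(\Q\hp)$. Thus two curves of the same topological type differ by a rational combination of brackets.
\item[(ii)] For $\Sigma=\Sigma_{g,1}$, the trivial curve and the curves $c_h^k$ $(1\le h\le g,\ k\ne0)$ form a basis of the subspace of $H_1(\Q\hp)$ spanned by all powers of simple closed curves.
\end{enumerate}
\end{thm}

The vanishing in Theorem \ref{thm:order} extends to all homological degrees. For a commutative ring $K$, let $H_*(K\hp)_X$ be the part of degree $X$ of the Chevalley--Eilenberg homology of $K\hp$. Let $\overline H$ be the quotient of $H$ by the boundary classes.

\begin{thm}\label{thm:homology}
\begin{enumerate}
\item[(i)] The group $H_*(K\hp)_X$ vanishes if and only if $\nu(X)$ is invertible in $K$.
\item[(ii)] Every ideal of $\Q\hp$ is graded by $\overline H$. Every ideal of finite codimension contains all curves with $\nu\neq0$.
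\end{enumerate}
\end{thm}

Let $\g_\infty$ be the direct limit of the rational Goldman Lie algebras of the surfaces $\Sigma_{1,1}\subset\Sigma_{2,1}\subset\cdots$.

\begin{cor}\label{cor:stable}
The Lie algebra $[\g_\infty,\g_\infty]$ is perfect and is generated by the homologically non-trivial curves. Every finite dimensional quotient of $\g_\infty$ is abelian.
\end{cor}

The main point of the proofs is that, on a given curve, the powers of a simple closed curve $c$ act through signed power sums in finitely many commuting variables. The zeroth power sum is the intersection number with $c$. Classical identities relate it to the other power sums, and each such identity rewrites a curve in terms of brackets.

We do not obtain a full computation of $H_1(\Z\hp)$. What remains undetermined is stated in Remark \ref{rem:open}.

\section{The Goldman Lie algebra and its homology}\label{sec:prelim}

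We first fix the notation and collect two elementary facts.

\begin{definition}
For loops $\alpha,\beta$ in general position, the \emph{Goldman bracket} is
\[
[\alpha,\beta]=\sum_{p\in\alpha\cap\beta}\varepsilon_p\,|\alpha_p\beta_p| .
\]
Here $\varepsilon_p=\pm1$ is the local intersection number, $\alpha_p$ and $\beta_p$ are the two loops based at $p$, and $|\ |$ denotes the free homotopy class.
\end{definition}

Every term has homology class $[\alpha]+[\beta]$. This gives the grading $\Z\hp=\bigoplus_{X\in H}\Z\hp_X$.

The homology $H_*(K\hp)$ is that of the Chevalley--Eilenberg complex $\wedge^*K\hp$, which is also graded by $H$. An element $x\in K\hp$ acts on this complex by a chain map, and $y\mapsto x\wedge y$ is a null-homotopy of this map up to sign. Hence $x$ sends cycles to boundaries. Note also that $H_1(K\hp)=H_1(\Z\hp)\otimes K$.

\begin{lem}[cf.\ {\cite[Lemma 8.11]{kk}}]\label{lem:aug}
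There is a homomorphism $H_1(\Z\hp)_X\to\Z/\nu(X)$ sending every curve in the class $X$ to $1$.
\end{lem}

\begin{proof}
If $[\alpha]+[\beta]=X$, the coefficients of $[\alpha,\beta]$ add up to $[\alpha]\cdot[\beta]=[\alpha]\cdot X$, which is divisible by $\nu(X)$.
\end{proof}

\begin{lem}\label{lem:dual}
If $\nu(X)>0$, there is a simple closed curve $c$ with $c\cdot X=\nu(X)$.
\end{lem}

\begin{proof}
Cap the boundary with disks. The intersection form of the closed surface is unimodular, so some primitive class $Y$ satisfies $Y\cdot X=\nu(X)$. Represent $Y$ by a simple closed curve \cite[Chapter 6]{fm} and push it off the disks.
\end{proof}

\section{The action of the powers of a simple closed curve}\label{sec:powers}

In this section $c$ is an oriented simple closed curve in the interior of $\Sigma$.

Let $\gamma_1,\dots,\gamma_r$ be loops transverse to $c$. Number their passages across $c$ by $s=1,\dots,m$, and let $\varepsilon_s$ be the local intersection number of $c$ with the $s$-th passage. Put
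\[
R=\Z[z_1^{\pm1},\dots,z_m^{\pm1}],\qquad
P_k=\sum_{s=1}^m\varepsilon_sz_s^k\quad(k\in\Z),\qquad
B=\prod_{s=1}^m z_s^{\varepsilon_s}.
\]
In particular $P_0$ is the integer $c\cdot([\gamma_1]+\dots+[\gamma_r])$.

\begin{definition}
The \emph{insertion map} $\Phi\colon R\to(\Z\hp)^{\otimes r}$ is the additive map that sends $z_1^{l_1}\cdots z_m^{l_m}$ to the tensor obtained from $\gamma_1\otimes\dots\otimes\gamma_r$ by inserting the loop $c^{l_s}$ at the $s$-th passage, for every $s$.
\end{definition}

The Lie algebra acts on $(\Z\hp)^{\otimes r}$ by the tensor power of the adjoint action, which we denote by a dot. The next formulas are standard. Their versions for paths underlie the description of Dehn twists by Kawazumi and Kuno \cite{kklog}.

\begin{lem}\label{lem:insert}
For $f\in R$ and $k\ne0$ we have
\[
c^k\cdot\Phi(f)=k\,\Phi(P_kf).
\]
One of the two Dehn twists along $c$, which we call $T_c$, sends $\Phi(1)$ to $\Phi(B)$.
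\end{lem}

\begin{proof}
Choose an annular neighborhood $S^1\times[-1,1]$ of $c=S^1\times\{0\}$ which meets the loops in $m$ vertical arcs. To represent $\Phi(z_1^{l_1}\cdots z_m^{l_m})$, let the $s$-th arc wind $l_s$ times inside $S^1\times[-1,-\frac12]$.

Represent $c^k$ by a loop close to $c$ which meets each arc in $|k|$ points. On the $s$-th arc these points all have the sign of $k\varepsilon_s$, and each of them contributes the insertion of one more $c^k$ into that arc. This proves the first formula.

A Dehn twist inserts $c$ into the arcs crossing the annulus in one direction and $c^{-1}$ into the others. This proves the second formula.
\end{proof}

Let $I\subset R$ be the ideal generated by the elements $kP_k$ with $k\ge1$. By Lemma \ref{lem:insert},
\begin{equation}\label{eq:ideal}
\Phi(I)\subset\sum_{k\ge1}c^k\cdot\Phi(R).
\end{equation}
The factors $k$ cannot be ignored over $\Z$. We handle them with Witt coordinates.

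\begin{lem}\label{lem:witt}
We have $P_0^2\in I$ and $B-1\in I\otimes\Q$.
\end{lem}

\begin{proof}
There are unique elements $w_1,w_2,\ldots\in R$ such that
\[
F(t):=\prod_{s=1}^m(1-z_st)^{\varepsilon_s}=\prod_{d\ge1}(1-w_dt^d)\quad\text{in }R[[t]].
\]
Computing $-tF'/F$ from both products gives
\begin{equation}\label{eq:ghost}
P_k=\sum_{d\mid k}d\,w_d^{k/d}\qquad(k\ge1).
\end{equation}
Hence
\[
kP_k=k^2w_k+\sum_{d\mid k,\ d<k}\frac kd\,d^2w_d^{k/d},
\]
and by induction $d^2w_d\in I$ for all $d$.

Let $J$ be the ideal generated by the elements $dw_d$. For $d,e\ge1$, the integer $\gcd(d^2,e^2)=\gcd(d,e)^2$ divides $de$. So $de$ is an integral combination of $d^2$ and $e^2$, and therefore $(dw_d)(ew_e)\in I$. Thus $J^2\subset I$.

Now expand $\prod_s(u-z_s)=\sum_{j=0}^mA_ju^j$. Substitute $u=z_s$, multiply by $\varepsilon_s$ and sum over $s$. The result is
\[
A_0P_0+A_1P_1+\dots+A_mP_m=0 .
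\]
The coefficient $A_0=\pm z_1\cdots z_m$ is a unit, and $P_1,\dots,P_m\in J$ by \eqref{eq:ghost}. Hence $P_0\in J$ and $P_0^2\in I$.

If $P_0\ne0$, then $I\otimes\Q$ is the unit ideal and the second claim is clear. Suppose that $P_0=0$. All the $w_d$ lie in $I\otimes\Q$, so modulo this ideal $F\equiv1$, that is,
\[
\prod_{\varepsilon_s=1}(1-z_st)\equiv\prod_{\varepsilon_s=-1}(1-z_st).
\]
Both products have $m/2$ factors. Comparing the coefficients of $t^{m/2}$ gives $B\equiv1$.
\end{proof}

The proof above uses elements of $R$ that need not come from the action of $\Z\hp$. For cycles and for ideals we need an identity involving that action alone.

By Lemma \ref{lem:insert}, the action of $c^k$ is divisible by $k$. Let $D_k$ be $1/k$ times this action. The $D_k$ $(k\ne0)$ are commuting integral operators on each $(\Z\hp)^{\otimes r}$, and
\begin{equation}\label{eq:D}
D_k\Phi(f)=\Phi(P_kf).
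\end{equation}
They induce chain maps of $\wedge^*\Z\hp$. Let $\mathcal D_n$ be the $n\times n$ matrix with zero diagonal whose $(i,j)$ entry is $D_{i-j}$ for $i\neq j$. Put
\[
\Delta_n(u)=\det(u\,\mathrm{Id}+\mathcal D_n).
\]
This is a monic polynomial of degree $n$ in $u$. Its other coefficients are integral polynomials in the $D_k$ without constant term.

\begin{lem}\label{lem:toeplitz}
Let $x$ be a linear combination of tensors of loops, each of which has at most $m$ passages across $c$ and total intersection number $d$ with $c$. Expand $\Delta_n(u)$ in powers of $u-d$. Then the coefficient of $(u-d)^j$ annihilates $x$ for every $j<n-m$.
\end{lem}

\begin{proof}
We may assume that $x=\Phi(1)$ and that there are exactly $m$ passages. Since $P_0=d$, formula \eqref{eq:D} gives
\[
\Delta_n(u)\,x=\Phi\Bigl(\det\bigl((u-d)\mathrm{Id}+(P_{i-j})_{i,j}\bigr)\Bigr).
\]
The matrix $(P_{i-j})=\bigl(\sum_s\varepsilon_sz_s^iz_s^{-j}\bigr)$ is the product of an $n\times m$ matrix and an $m\times n$ matrix. Its minors of size greater than $m$ vanish, so the determinant is divisible by $(u-d)^{n-m}$.
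\end{proof}

\section{The abelianization over the integers}\label{sec:integral}

\begin{proof}[Proof of Theorem $\ref{thm:order}$ {\rm(i)} and of the two criteria]
By Lemma \ref{lem:aug}, the order of $\gamma$ is infinite if $\nu=0$ and is a multiple of $\nu$ otherwise.

Suppose that $\nu>0$. By Lemma \ref{lem:dual}, choose a simple closed curve $c$ with $c\cdot[\gamma]=\nu$, and apply Section \ref{sec:powers} with $r=1$. Then $P_0=\nu$, so Lemma \ref{lem:witt} and \eqref{eq:ideal} give
\begin{equation}\label{eq:rewrite}
\nu^2\gamma=\Phi(P_0^2)=\sum_{k\ge1}[c^k,\Phi(f_k)]
\end{equation}
for finitely many $f_k\in R$. This proves (i). The two criteria follow at once.
\end{proof}

To show that the square is needed, we construct an invariant modulo $\nu^2$ from the Heisenberg group.

\begin{proof}[Proof of Theorem $\ref{thm:order}$ {\rm(ii)}]
Capping all but one of the boundary components induces a homomorphism of Lie algebras which preserves $\nu$. So we may assume that $\Sigma=\Sigma_{1,1}$, the complement of a disk in a torus $T$. Its fundamental group $\pi$ is free on $a,b$ with $a\cdot b=1$. The class $X=[\gamma]$ lies in $\nu H$.

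Let $\omega$ be a primitive $\nu$-th root of unity. Map $\pi$ to the group of elements $\omega^la^ib^j$, in which $\omega$ is central and $ab=\omega ba$. In this group
\[
xyx^{-1}=\omega^{[x]\cdot[y]}\,y\qquad(x,y\in\pi).
\]
If $x\in\pi$ has class $X$, its image $\omega^la^ib^j$ is central. Hence $\tau(x)=\omega^l$ depends only on the conjugacy class of $x$, and we obtain an additive map $\tau\colon\Z\hp_X\to\Z[\omega]$.

The unit $\tau(\gamma)$ has additive order $\nu^2$ in $\Z[\omega]/(\nu^2)$. In view of (i), it suffices to prove that
\[
\tau([\alpha,\beta])\in\nu^2\Z[\omega]\quad\text{whenever}\quad[\alpha]+[\beta]=X.
\]

Join $\alpha$ and $\beta$ to the base point. For $p\in\alpha\cap\beta$, let $h_p\in\pi$ be the loop that follows $\alpha$ up to $p$ and returns backwards along $\beta$. Then $|\alpha_p\beta_p|=|\alpha h_p\beta h_p^{-1}|$, and so
\[
\tau([\alpha,\beta])=\tau(\alpha\beta)\sum_p\varepsilon_p\,\theta(h_p),
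\qquad \theta(h)=\omega^{[h]\cdot[\beta]}.
\]

(Case 1) Suppose that $[\beta]\in\nu H$. Then $\theta=1$, and the sum equals $[\alpha]\cdot[\beta]=X\cdot[\beta]$. This is divisible by $\nu^2$.

(Case 2) Suppose that $[\beta]\notin\nu H$. Then $\theta$ is a non-trivial character of $H=\pi_1T$. It is trivial on $\beta$, and also on $\alpha$ because $[\alpha]\cdot[\beta]=X\cdot[\beta]\in\nu\Z$.

Let $\widetilde T\to T$ be the covering with deck group $G=H/\ker\theta$. The two loops have closed lifts $\widetilde\alpha$ and $\widetilde\beta$, which we attach to a common lift of the base point. For $h\in G$, the intersection points of $\widetilde\alpha$ with $h\widetilde\beta$ correspond to the points $p$ such that $h_p$ maps to $h$. Deck transformations of a torus covering act trivially on homology. Therefore
\[
\sum_p\varepsilon_p\,\theta(h_p)=\sum_{h\in G}\theta(h)\,(\widetilde\alpha\cdot h\widetilde\beta)
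=(\widetilde\alpha\cdot\widetilde\beta)\sum_{h\in G}\theta(h)=0 .\qedhere
\]
\end{proof}

\section{The abelianization over the rationals}\label{sec:rational}

Write $\g=\Q\hp$. Theorem \ref{thm:rational} (i) is the case $r=1$ of the following statement.

\begin{thm}\label{thm:coinv}
For every $r\ge1$, the group $\M(\Sigma)$ acts trivially on the space of coinvariants $\g^{\otimes r}/\g\cdot\g^{\otimes r}$.
\end{thm}

\begin{proof}
Let $x=\Phi(1)$ be a tensor of curves. By Lemmas \ref{lem:insert} and \ref{lem:witt} and by \eqref{eq:ideal},
\begin{equation}\label{eq:twist}
T_cx-x=\Phi(B-1)\in\sum_{k\ge1}c^k\cdot\g^{\otimes r}.
\end{equation}
Dehn twists generate $\M(\Sigma)$ \cite[Chapter 4]{fm}, so the claim follows.
\end{proof}

For the rest of this section let $\Sigma=\Sigma_{g,1}$. Its boundary loop is $c_g$. To prove linear independence we use the Wilson loop integrals of two dimensional Yang--Mills theory (see \cite{witten}).

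Give $M=\operatorname{Hom}(\pi_1\Sigma,U(N))=U(N)^{2g}$ its Haar probability measure. For an irreducible character $\chi$ of $U(N)$, put
\[
\phi_\chi(\gamma)=\int_M\tr\rho(\gamma)\;\chi(\rho(c_g))\,d\rho .
\]

\begin{lem}\label{lem:wilson}
The functional $\phi_\chi$ vanishes on $[\g,\g]$.
\end{lem}

\begin{proof}
We use the description of Goldman's Poisson bracket due to Fock and Rosly \cite{fr} (see also \cite{aksm}). View $\Sigma$ as the thickening of a graph with one vertex and $4g$ linearly ordered half-edges. A half-edge $e$ and an element $v\in\mathfrak u(N)$ give a vector field $v^e$ on $M$, which translates the corresponding coordinate from the left or from the right. Set
\[
\{f,f'\}=\kappa\sum_{e<e'}\sum_v\bigl((v^ef)(v^{e'}f')-(v^{e'}f)(v^ef')\bigr),
\]
where $v$ runs over an orthonormal basis for the trace form. The cited result says that, for a suitable constant $\kappa$,
\[
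\{\tr\rho(\alpha),\tr\rho(\beta)\}=\tr\rho([\alpha,\beta]).
\]

The fields $v^e$ preserve the measure, and $v^e$ commutes with $v^{e'}$ for $e\ne e'$. Integration by parts then gives $\int_M\{f,f'\}=0$ for all smooth $f,f'$.

The function $\chi(\rho(c_g))$ is a polynomial in the functions $\tr\rho(c_g^k)$, $k\in\Z$, and the curves $c_g^k$ are central in $\g$. Hence
\[
\tr\rho([\alpha,\beta])\,\chi(\rho(c_g))=\{\tr\rho(\alpha),\ \tr\rho(\beta)\,\chi(\rho(c_g))\},
\]
and the integral of this function is zero.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:rational}$ {\rm(ii)}]
Non-trivial powers of a non-separating simple closed curve vanish in $H_1(\g)$ by Theorem \ref{thm:order}. Any other non-trivial simple closed curve lies in the $\M(\Sigma)$-orbit of some $c_h^{\pm1}$. By (i), the listed curves therefore span the subspace in question.

To prove their independence, take $N=3$. The irreducible characters are indexed by integer vectors $\ell=(\ell_1>\ell_2>\ell_3)$. If $U$ has eigenvalues $x_1,x_2,x_3$, then
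\[
\chi_\ell(U)=\frac{\det(x_j^{\ell_i})}{\det(x_j^{3-i})},
\qquad
d(\ell):=\chi_\ell(1)=\frac12\prod_{i<j}(\ell_i-\ell_j).
\]
Let $e_1,e_2,e_3$ be the standard basis of $\Z^3$. If the gaps $\ell_i-\ell_{i+1}$ exceed $|k|$, the determinant formula gives
\[
\tr(U^k)\chi_\ell(U)=\sum_i\chi_{\ell+ke_i}(U).
\]
Schur orthogonality gives
\[
\int\chi_\ell(UVWV^{-1}W^{-1})\,dV\,dW=\chi_\ell(U)/d(\ell)^2.
\]
We integrate over the last $g-h$ handles, apply the first identity, and then integrate over the first $h$ handles. This yields
\[
d(\ell)^{2g-1}\phi_{\chi_\ell}(c_h^k)
=\sum_{i=1}^3\Bigl(\frac{d(\ell)}{d(\ell+ke_i)}\Bigr)^{2h-1}
=\sum_{i=1}^3\prod_{j\ne i}\Bigl(\frac{\ell_i-\ell_j}{\ell_i-\ell_j+k}\Bigr)^{2h-1}.
\]
Denote the right hand side by $\Psi_{h,k}(\ell)$. For the trivial curve the corresponding value is $3$.

Suppose that a finite sum $\lambda_0\cdot1+\sum\lambda_{h,k}c_h^k$ lies in $[\g,\g]$. By Lemma \ref{lem:wilson},
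\[
3\lambda_0+\sum\lambda_{h,k}\Psi_{h,k}(\ell)=0
\]
for all $\ell$ with large gaps. These vectors are Zariski dense, so this is an identity of rational functions.

Fix $k\ne0$, and suppose that some $\lambda_{h,\pm k}$ is non-zero. Take $h$ maximal with this property and put $n=2h-1$. Poles along the plane $\ell_1-\ell_2+k=0$ come only from the term $i=1$ of $\Psi_{h',k}$ and the term $i=2$ of $\Psi_{h',-k}$, and they have order $2h'-1$. Multiply the identity by $(\ell_1-\ell_2+k)^n$ and restrict to this plane. With $y=\ell_1-\ell_3$ we obtain
\[
(-k)^n\Bigl(\lambda_{h,k}\Bigl(\frac{y}{y+k}\Bigr)^n+\lambda_{h,-k}\Bigl(\frac{y+k}{y}\Bigr)^n\Bigr)=0 .
\]
This forces $\lambda_{h,k}=\lambda_{h,-k}=0$, a contradiction. So all $\lambda_{h,k}$ vanish, and then $\lambda_0=0$.
\end{proof}

\section{Application to higher homology groups and ideals}\label{sec:higher}

We now apply Lemma \ref{lem:toeplitz}. The surface $\Sigma$ is again arbitrary.

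\begin{proof}[Proof of Theorem $\ref{thm:homology}$ {\rm(i)}]
Put $\nu=\nu(X)$. By Lemma \ref{lem:aug}, $H_1(K\hp)_X$ surjects onto $K/\nu K$. So the condition is necessary.

For the converse we may assume that $\nu>0$. Choose a simple closed curve $c$ with $c\cdot X=\nu$.

First let $K=\Q$, or $K=\F_p$ with $p\nmid\nu$. We claim that every $D_k$ sends cycles to boundaries. If $k$ is invertible in $K$, this holds because $D_k$ is the action of $c^k/k\in K\hp$. Over $\F_p$ we have $P_{pk}=P_k^p$, and hence $D_{pk}=D_k^p$ by \eqref{eq:D}. This settles the remaining values of $k$.

Let $x$ be a cycle of degree $X$. For large $n$, Lemma \ref{lem:toeplitz} gives $\Delta_n(\nu)x=0$. The operator $\Delta_n(\nu)-\nu^n$ is a polynomial in the $D_k$ without constant term. By the claim, $\nu^nx$ is a boundary, and so is $x$.

Let $C$ be the part of degree $X$ of $\wedge^*\Z\hp$. We have shown that $C\otimes\Q$ is acyclic, and that $C\otimes\F_p$ is acyclic for $p\nmid\nu$. So $H_*(C)$ is a torsion group on which each such $p$ acts invertibly. It follows that $C\otimes\Z[1/\nu]$ is acyclic. This is a bounded below complex of free $\Z[1/\nu]$-modules, so it is contractible. Hence $C\otimes K$ is acyclic whenever $\nu$ is invertible in $K$.
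\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:homology}$ {\rm(ii)}]
Let $\mathfrak i\subset\Q\hp$ be an ideal and let $x\in\mathfrak i$. Fix a simple closed curve $c$ and write $x=\sum_dx_d$, where $x_d$ collects the curves having intersection number $d$ with $c$. We show that $x_d\in\mathfrak i$.

Choose $m$ bounding the number of passages across $c$ of all curves that occur in $x$. Let $A$ be the polynomial ring over $\Q$ in the symbols $D_k$, $0<|k|\le2m$. It acts on $\Q\hp$ and preserves $\mathfrak i$. Let $\mathfrak a_d\subset A$ be the annihilator of $x_d$.

Suppose that a maximal ideal of $A$ contains both $\mathfrak a_d$ and $\mathfrak a_e$, where $d\ne e$. By Lemma \ref{lem:toeplitz}, the reduction of $\Delta_{2m+1}(u)$ modulo this ideal is divisible by $(u-d)^{m+1}(u-e)^{m+1}$. This is impossible for a monic polynomial of degree $2m+1$. Hence the $\mathfrak a_d$ are pairwise comaximal. By the Chinese remainder theorem, some element of $A$ sends $x$ to $x_d$, and so $x_d\in\mathfrak i$.

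Letting $c$ run through simple closed curves that form a symplectic basis of $\overline H$, we conclude that $\mathfrak i$ is graded by $\overline H$.

Now assume that $\mathfrak q=\Q\hp/\mathfrak i$ is finite dimensional, and let $\gamma$ be a curve with $\nu=\nu(\gamma)>0$. Choose $c$ with $c\cdot[\gamma]=\nu$. Then $[c]$ is non-zero in the free abelian group $\overline H$. The operator $D_k$ shifts the grading of $\mathfrak q$ by $k[c]$, so it is nilpotent on $\mathfrak q$. The $D_k$ commute, and hence $\Delta_n(\nu)$ is invertible on $\mathfrak q$. For large $n$ it annihilates $\gamma$. Therefore $\gamma\in\mathfrak i$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor:stable}$]
Let $V\subset\g_\infty$ be the span of the homologically non-trivial curves, and put $\mathfrak d=V+[V,V]$. Brackets with null-homologous curves preserve $V$, and hence $[V,V]$. Every homogeneous element of non-zero degree lies in $V$. It follows that $\mathfrak d$ is an ideal.

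In \eqref{eq:rewrite}, the curve $c$ is homologically non-trivial. So is every curve occurring in $\Phi(f_k)$, because it has intersection number $\nu\neq0$ with $c$. Hence $V\subset[V,V]$, and $\mathfrak d$ is perfect.

It remains to show that $\g_\infty/\mathfrak d$ is abelian. By \eqref{eq:twist}, a Dehn twist along a non-separating curve acts trivially on this quotient. For $g\ge2$ such twists generate $\M(\Sigma_{g,1})$ \cite[Chapter 4]{fm}.

Let $\alpha,\beta$ be curves in $\Sigma_{h,1}$. Choose $\varphi\in\M(\Sigma_{2h,1})$ which carries the first $h$ handles to the last $h$. Then $\varphi(\beta)$ can be made disjoint from $\alpha$, so
\[
[\alpha,\beta]\equiv[\alpha,\varphi(\beta)]=0\pmod{\mathfrak d}.
\]
Thus $[\g_\infty,\g_\infty]=\mathfrak d$.

Finally, an ideal of finite codimension in $\g_\infty$ contains $V$, by Theorem \ref{thm:homology} (ii) applied to each $\Sigma_{g,1}$. It therefore contains $\mathfrak d$.
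\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{remark}
Let $\mathcal O$ be the coordinate ring of the $GL_N(\mathbb C)$ character variety of $\Sigma$. It is generated by traces of curves, so by Goldman's formula \cite{goldman} it is a quotient of the symmetric algebra of $\mathbb C\hp$ as a Poisson algebra. Theorem \ref{thm:coinv} then shows that $\M(\Sigma)$ acts trivially on the zeroth Poisson homology $\mathcal O/\{\mathcal O,\mathcal O\}$. No smoothness assumption is needed.

Goldman and Xia \cite{gx} pass from invariance under Dehn twists to invariance under Hamiltonian twist flows, for measurable functions on $SU(2)$ character varieties. Formula \eqref{eq:twist} gives an algebraic implication in the opposite direction.
\end{remark}

\begin{remark}\label{rem:open}
The following questions about the abelianization are not answered here.

First, in the degrees with $\nu=0$ we have shown that $H_1(\Q\hp)$ is spanned by topological types of curves. We have found all relations among these types only for powers of simple closed curves on $\Sigma_{g,1}$.

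Second, for $\nu(X)>1$ we have bounded the exponent of $H_1(\Z\hp)_X$ but have not determined this group. In genus at least two, we do not know which value between $\nu$ and $\nu^2$ the order of a given curve takes.
\end{remark}

\end{document}
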